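# Spanning lines, one vector at a time: a short proof of the Chou–Matsumura–Rhoades presentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou, Matsumura and Rhoades gave a presentation of the integral torus-equivariant cohomology of the space of $n$-tuples of lines in $\mathbb C^k$ whose span has dimension $d$. We prove their theorem by a short induction, using only the flag bundle formula, the Gysin sequence and formal properties of equivariant cohomology. The proof needs no affine paving, Gröbner basis, orbit harmonics or rank count. It works for spanning lines in any equivariant vector bundle over a smooth base, and it extends to spanning subspace configurations.

## 1. Introduction

Cohomology has integer coefficients unless stated otherwise. Let $X_{n,k,d}$ be the variety of $n$-tuples $(\ell_1,\dots,\ell_n)$ of lines in $\mathbb C^k$ with $\dim(\ell_1+\dots+\ell_n)=d$. The torus $T=(\mathbb C^*)^k$ acts on it. It carries equivariant line bundles $\mathcal L_i$ with fibres $\ell_i$, and an equivariant rank $d$ bundle $\mathcal U$ with fibre $\ell_1+\dots+\ell_n$.

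Write $H_T^*(\mathrm{pt})=\mathbb Z[t_1,\dots,t_k]$, where $t_i$ is the equivariant Chern class of the $i$th coordinate line of $\mathbb C^k$. Let $\mathbf x=(x_1,\dots,x_n)$, $\mathbf y=(y_1,\dots,y_d)$ and $\mathbf t=(t_1,\dots,t_k)$, and let $\mathfrak S_d$ permute $\mathbf y$. As usual, $e_a$ and $h_b$ are the elementary and complete symmetric polynomials.

**Theorem 1** (Chou–Matsumura–Rhoades [CMR, Theorem 1.2]). *Let $n\ge k\ge d\ge1$. Then*
$$H_T^*(X_{n,k,d})=\mathbb Z[\mathbf x,\mathbf y,\mathbf t]^{\mathfrak S_d}/I_{n,k,d}$$
*as graded $\mathbb Z[\mathbf t]$-algebras, where $x_i=c_1^T(\mathcal L_i)$, $e_a(\mathbf y)=c_a^T(\mathcal U)$, and $I_{n,k,d}$ is generated by*

1. $\sum_{a+b=r}(-1)^b e_a(\mathbf t)h_b(\mathbf y)$ *for* $r>k-d$;
2. $\sum_{a+b=r}(-1)^b e_a(\mathbf x)h_b(\mathbf y)$ *for* $r>n-d$;
3. $x_i^d-x_i^{d-1}e_1(\mathbf y)+\dots+(-1)^de_d(\mathbf y)$ *for* $1\le i\le n$.

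### Previous work

Pawlowski and Rhoades [PR] showed that the ordinary cohomology of $X_{n,d,d}$ is the generalized coinvariant ring
$$\mathbb Z[\mathbf x]/\big(x_1^d,\dots,x_n^d,\ e_n(\mathbf x),\dots,e_{n-d+1}(\mathbf x)\big)$$
of Haglund, Rhoades and Shimozono [HRS].

The proof of Theorem 1 in [CMR], the only one I know of, constructs a surjection and shows that its source and target are free $\mathbb Z[\mathbf t]$-modules of the same rank. Its geometric half uses the theorem and the affine paving of [PR], together with Leray–Hirsch. Its algebraic half uses the Gröbner basis of [HRS], which is built from Demazure characters. It then applies orbit harmonics to a family of point sets over $\mathbb Q$, and passes to $\mathbb Z$ by a further argument.

Later work on related spaces also goes through pavings. Chou [C] treats $\Delta$-Springer fibres by the method of [CMR], and Zeng [Z] computes $K_0(X_{n,d,d})$ from the cells of [PR].

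### What is new

The main contribution is a direct proof of Theorem 1 that uses none of the results above. It gives the following more general statement.

For an equivariant vector bundle $V$, write $c_i(V)$ for its equivariant Chern classes and put $c(V)=\sum_i c_i(V)u^i$. Write $[u^r]f$ for the coefficient of $u^r$ in a power series $f$.

**Theorem 2.** *Let a torus $T$ act on a smooth complex variety $B$, and put $A=H_T^*(B)$. Let $E$ be an equivariant vector bundle of rank $d\ge1$ on $B$. Let $X_n(E)$ be the bundle over $B$ of $n$-tuples of lines in a fibre of $E$ that span that fibre. Put*
$$q_r=[u^r]\,\frac{\prod_{i=1}^n(1+x_iu)}{c(E)},\qquad P(z)=z^d-c_1(E)z^{d-1}+\dots+(-1)^dc_d(E).$$
*Then*
$$H_T^*(X_n(E))=A[\mathbf x]\big/\big(q_r\ (r>n-d),\ P(x_1),\dots,P(x_n)\big)$$
*as $A$-algebras, where $x_i$ is the Chern class of the $i$th tautological line bundle.*

Theorem 1 is the case where $B$ is a Grassmannian, and its hypothesis $n\ge k$ turns out to be unnecessary. The theorem of [PR] is the case where $B$ is a point and $T$ is trivial.

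The idea is to replace lines by vectors up to scaling, and at first to **allow the vectors to be zero**. The resulting space has the equivariant cohomology of a flag bundle, which accounts for the relations $q_r$. We then remove the loci $\{v_j=0\}$ one at a time. Each such locus is a smaller space of the same kind, and removing it imposes exactly the relation $P(x_j)$.

The splitting of a Gysin sequence by an Euler class that is not a zero divisor is due to Atiyah and Bott [AB, §13]. Computing the cohomology of one space through two different quotients is familiar from the Gelfand–MacPherson correspondence [GM]. The description of $X_{n,d,d}$ as a torus quotient of a space of matrices is in [PR, §3], and equivariant classes on matrix spaces with this torus action are studied in [FNR, BF].

Section 2 states the textbook facts we use, and Section 3 is the whole proof. Section 4 gives further consequences and is not needed for Theorems 1 and 2.

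## 2. Standard facts

The following facts are standard; see [AF, Chapters 2–4]. Spaces are smooth complex varieties, and $G$, $K$ are products of tori and general linear groups. We use the same letter for a bundle and its pullbacks.

**(F1) Formal properties.**

- An equivariant fibre bundle whose fibres are affine spaces (an *affine bundle*) induces an isomorphism on $H_G^*$.
- If $G\times K$ acts on $Y$ and $Y\to Y/K$ is a principal $K$-bundle, then $H^*_{G\times K}(Y)=H_G^*(Y/K)$.
- If $GL_m$ acts trivially on $Y$, then $H^*_{G\times GL_m}(Y)=H_G^*(Y)[w_1,\dots,w_m]$, a polynomial ring in the Chern classes of the standard representation.

The first two isomorphisms identify the Chern classes of a bundle with those of its pullback.

**(F2) Flag bundle formula.** Let $V$ be an equivariant vector bundle on $Y$. Consider the bundle of flags in $V$ whose successive quotients $Q_1,\dots,Q_s$ have prescribed ranks. Its equivariant cohomology is generated over $H_G^*(Y)$ by the classes $c_a(Q_i)$ with $1\le a\le\operatorname{rank}Q_i$, subject only to $\prod_i c(Q_i)=c(V)$. We use this for complete flags and for Grassmannians.

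**(F3) Gysin sequence.** Let $V$ be an equivariant vector bundle of rank $\rho$ on $M$, with an equivariant section transverse to the zero section. Let $\iota:Z\hookrightarrow M$ be the zero locus, possibly empty, and let $\varepsilon=c_\rho(V)$ be the Euler class. There is an exact sequence
$$\cdots\to H_G^{p-2\rho}(Z)\xrightarrow{\iota_*}H_G^p(M)\to H_G^p(M\setminus Z)\to H_G^{p+1-2\rho}(Z)\xrightarrow{\iota_*}\cdots$$
in which the second map is restriction, and
$$\iota_*\iota^*a=\varepsilon\, a,\qquad \iota^*\iota_*b=\iota^*(\varepsilon)\,b.$$

We also use an elementary remark on eliminating variables.

**(E)** Let $f,g\in R[u]$ have constant term $1$. Adjoin variables $w_1,\dots,w_m$ to $R$ and impose $f=g\cdot(1+w_1u+\dots+w_mu^m)$ coefficientwise. The result is $R/\big([u^r](f/g):r>m\big)$.

Indeed, $g$ is a unit in $R[[u]]$. So the relation says exactly that $[u^r](f/g)$ equals $w_r$ for $1\le r\le m$ and vanishes for $r>m$. In our applications all coefficients have even degree, so they are central.

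## 3. The proof

Keep the notation of Theorem 2. Let $S=(\mathbb C^*)^n$ act on $\mathbb C^n=L_1\oplus\dots\oplus L_n$ in the standard way, and trivially on $B$ and $E$. By (F1),
$$H^*_{T\times S}(B)=A[\mathbf x],\qquad x_i=c_1(L_i).$$

A point of the vector bundle
$$\operatorname{Hom}(\mathbb C^n,E)=\bigoplus_{i=1}^n L_i^*\otimes E$$
is a linear map $\phi:\mathbb C^n\to E_b$ for some $b\in B$. Equivalently, it is a tuple $(v_1,\dots,v_n)$ of vectors in $E_b$. For $0\le j\le n$, define the $(T\times S)$-stable open subset
$$M_{n,j}=\{(v_1,\dots,v_n):\ \text{the } v_i \text{ span their fibre, and } v_1,\dots,v_j \text{ are all nonzero}\}.$$

**Proposition 3.** *The pullback $A[\mathbf x]\to H^*_{T\times S}(M_{n,j})$ is surjective. Its kernel is generated by the $q_r$ with $r>n-d$ and by $P(x_1),\dots,P(x_j)$.*

*Proof.* We use induction on $j$, for all $n\ge j$ at once. If $n<d$, then $M_{n,j}$ is empty and the ideal contains $q_0=1$, so the claim holds. Assume $n\ge d$.

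**The case $j=0$.** Let $m=n-d$, and let $W=\mathbb C^m$ be the standard representation of $GL_m$. Let $N$ be the bundle over $B$ of linear isomorphisms
$$\theta=(\phi,\psi):\mathbb C^n\xrightarrow{\ \sim\ }E_b\oplus W.$$
The group $T\times S\times GL_m$ acts on $N$ by $(t,s,g)\cdot\theta=(t\oplus g)\,\theta\, s^{-1}$. The quotient maps by $GL_m$ and by $S$ are principal bundles, with the following bases.

- $N/GL_m$ parametrizes a surjection $\phi:\mathbb C^n\to E_b$ together with a complement $\ker\psi$ to $\ker\phi$. The complements to a fixed subspace form an affine space, so $N/GL_m$ is an affine bundle over $M_{n,0}$.
- $N/S$ parametrizes ordered decompositions of $E_b\oplus W$ into lines $\theta(L_1),\dots,\theta(L_n)$. Taking partial sums makes $N/S$ an affine bundle over the complete flag bundle $\mathrm{Fl}(E\oplus W)$. On $N$, the map $\theta$ identifies $L_i$ with the $i$th quotient of the flag.

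By (F1) and (F2), therefore,
$$
\begin{aligned}
H^*_{T\times S}(M_{n,0})&=H^*_{T\times S\times GL_m}(N)=H^*_{T\times GL_m}\big(\mathrm{Fl}(E\oplus W)\big)\\
&=A[w_1,\dots,w_m,\mathbf x]\Big/\Big(\prod_{i=1}^n(1+x_iu)=c(E)\,(1+w_1u+\dots+w_mu^m)\Big).
\end{aligned}
$$
These identifications respect $A$ and the classes $x_i$. By (E), the last ring is $A[\mathbf x]/(q_r:r>n-d)$.

**The step from $j-1$ to $j$.** On $M=M_{n,j-1}$, the coordinate $v_j$ is an equivariant section of $L_j^*\otimes E$. It is transverse to the zero section because $M$ is open in $\bigoplus_i L_i^*\otimes E$. Its Euler class is
$$\varepsilon=c_d(L_j^*\otimes E)=(-1)^dP(x_j).$$
Let $\iota:Z\hookrightarrow M$ be its zero locus, so that $M\setminus Z=M_{n,j}$.

Deleting the zero vector $v_j$ identifies $Z$ with $M_{n-1,j-1}$, and the $j$th factor of $S$ acts trivially on $Z$. Let $S'$ be the product of the other factors. By (F1),
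$$H^*_{T\times S}(Z)=H^*_{T\times S'}(M_{n-1,j-1})[x_j],$$
a polynomial ring in $x_j$. This has two consequences.

**(a)** *The map $\iota_*$ is injective.* The composite $\iota^*\iota_*$ is multiplication by $\pm P(x_j)$. This is injective because $P$ is monic.

**(b)** *The image of $\iota_*$ is the ideal generated by $P(x_j)$.* By the induction hypothesis for $M_{n-1,j-1}$, the ring $H^*_{T\times S}(Z)$ is generated by $A$ and $x_1,\dots,x_n$. These classes are restricted from $M$, so $\iota^*$ is surjective. Hence $\iota_*$ has the same image as $\iota_*\iota^*$, which is multiplication by $\varepsilon$.

By (a), the Gysin sequence breaks into short exact sequences
$$0\to H^{*-2d}_{T\times S}(Z)\xrightarrow{\iota_*}H^*_{T\times S}(M_{n,j-1})\to H^*_{T\times S}(M_{n,j})\to0.\tag{$*$}$$
By (b), we get $H^*_{T\times S}(M_{n,j})=H^*_{T\times S}(M_{n,j-1})/(P(x_j))$. The induction hypothesis for $M_{n,j-1}$ completes the proof. ∎

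*Proof of Theorem 2.* The map $M_{n,n}\to X_n(E)$ sending $(v_i)$ to $(\mathbb Cv_i)$ is a principal $S$-bundle. On $M_{n,n}$, the tautological map $\phi$ identifies $L_i$ equivariantly with the pullback of the $i$th tautological line bundle. Apply (F1) and Proposition 3 with $j=n$. ∎

*Proof of Theorem 1.* Let $B=\mathrm{Gr}(d,\mathbb C^k)$, and let $E$ be its tautological subbundle. Then $X_n(E)=X_{n,k,d}$, and $E$ pulls back to $\mathcal U$. Recall that $\mathbb Z[\mathbf y]^{\mathfrak S_d}$ is the polynomial ring on $e_1(\mathbf y),\dots,e_d(\mathbf y)$. Writing $c_a(E)=e_a(\mathbf y)$, we have
$$\frac1{c(E)}=\sum_{b\ge0}(-1)^bh_b(\mathbf y)u^b.$$

By (F2), the ring $A=H_T^*(B)$ is generated over $\mathbb Z[\mathbf t]$ by the Chern classes of $E$ and $\mathbb C^k/E$, subject only to $c(E)\,c(\mathbb C^k/E)=\prod_i(1+t_iu)$. By (E), it is $\mathbb Z[\mathbf y,\mathbf t]^{\mathfrak S_d}$ modulo the relations (1). The $q_r$ with $r>n-d$ are the relations (2), and the $P(x_i)$ are the relations (3). So Theorem 2 gives exactly the stated presentation. ∎

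## 4. Further consequences

### 4.1. Freeness and rank

In [CMR], the freeness and rank of the cohomology are inputs to the proof. Here they follow from it.

**Corollary 4** ([CMR]). *The $\mathbb Z[\mathbf t]$-module $H_T^*(X_{n,k,d})$ is free. Its rank is the number of maps $\{1,\dots,n\}\to\{1,\dots,k\}$ whose image has size $d$.*

*Proof.* Section 3 works with coefficients in any field. Run it with $B=\mathrm{Gr}(d,\mathbb C^k)$ and with the trivial group in place of $T$. For $n\ge d$, the Poincaré series of $H_S^*(M_{n,0})$ is that of a complete flag bundle over $B\times BGL_{n-d}$, so it does not depend on the field. By $(*)$ and induction, neither does the Poincaré series of any $H_S^*(M_{n,j})$.

Thus the Betti numbers of $X=X_{n,k,d}$ are independent of the field, and so $H^*(X;\mathbb Z)$ is free. It is concentrated in even degrees by Theorem 2. The spectral sequence of $ET\times_TX\to BT$ therefore degenerates, and $H_T^*(X)$ is free of rank $\chi(X)=|X^T|$. The fixed points are the $n$-tuples of coordinate lines in which exactly $d$ distinct lines occur. ∎

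The paper [CMR] also gives an explicit basis of the ring and interprets it through orbit harmonics. Those results are separate from Theorem 1, and we do not reprove them.

### 4.2. Independent lines and spanning subspaces

Section 6 of [CMR] proposes computing the equivariant cohomology of four further families of spaces. The first consists of tuples of lines whose span lies in a smooth Schubert variety $B$. Theorem 2 presents its cohomology over $H_T^*(B)$. The fourth is the subject of [C]. We now treat the other two.

Keep the notation of Theorem 2. Partition $\{1,\dots,n\}$ into consecutive blocks $C_1,\dots,C_s$ of sizes $\alpha_1,\dots,\alpha_s\le d$, and let $\mathfrak S_\alpha$ be the group of permutations preserving each block. Define two spaces over $B$.

- $X_\alpha(E)\subseteq X_n(E)$ is the locus where the lines in each block are linearly independent.
- $Y_\alpha(E)$ is the bundle of tuples $(V_1,\dots,V_s)$ of subspaces of a fibre of $E$, with $\dim V_a=\alpha_a$, that span the fibre.

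When $B$ is a point and $E=\mathbb C^k$, the spaces $X_{(r,1,\dots,1)}(E)$ are those of Rhoades and Wilson [RW], and the spaces $Y_\alpha(E)$ are those of Rhoades [R]. Those papers compute the ordinary cohomology.

For $C\subseteq\{1,\dots,n\}$ put
$$p_{C,r}=[u^r]\,\frac{c(E)}{\prod_{i\in C}(1+x_iu)},$$
and let
$$\mathcal R=\{q_r:r>n-d\}\ \cup\ \{p_{C_a,r}:1\le a\le s,\ r>d-\alpha_a\}.$$

**Theorem 5.** *We have*
$$H_T^*(X_\alpha(E))=A[\mathbf x]/(\mathcal R),\qquad H_T^*(Y_\alpha(E))=A[\mathbf x]^{\mathfrak S_\alpha}/(\mathcal R).$$
*In the first ring, $x_i$ is the Chern class of the $i$th line. In the second, the $x_i$ with $i\in C_a$ are the Chern roots of $V_a$.*

*Proof.* Let $D_i$ be the set of indices that are smaller than $i$ and lie in the same block. Redefine $M_{n,j}$ as the set of spanning tuples with
$$v_i\notin\operatorname{span}(v_l:l\in D_i)\quad\text{for all } i\le j.$$
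This depends only on $n$ and the induced partition of $\{1,\dots,j\}$. The space $M_{n,0}$ is unchanged, and $M_{n,n}/S=X_\alpha(E)$.

On $M_{n,j-1}$ the vectors $v_l$ with $l\in D_j$ are independent. They embed $\bigoplus_{l\in D_j}L_l$ in $E$, with quotient $E_j$ of rank $\rho=d-|D_j|$. The image of $v_j$ is a section of $L_j^*\otimes E_j$ whose nonvanishing locus is $M_{n,j}$. Varying $v_j$ alone shows that it is transverse to the zero section. Its Euler class is
$$\varepsilon_j=\sum_{b=0}^{\rho}(-x_j)^b\,p_{D_j,\rho-b}=p_{D_j\cup\{j\},\,\rho},$$
which is monic in $x_j$ up to sign.

On the zero locus $Z$, the vector $v_j$ lies in the span of the $v_l$ with $l\in D_j$, so the other vectors already span the fibre. Forgetting $v_j$ therefore makes $Z$ a vector bundle over $M_{n-1,j-1}$. By (F1), we again have $H^*_{T\times S}(Z)=H^*_{T\times S'}(M_{n-1,j-1})[x_j]$. Steps (a) and (b) apply with $\varepsilon_j$ in place of $P(x_j)$, and induction gives
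$$H_T^*(X_\alpha(E))=A[\mathbf x]/J,\qquad J=\big(q_r\ (r>n-d),\ \varepsilon_1,\dots,\varepsilon_n\big).$$

We check that $J=(\mathcal R)$. On $X_\alpha(E)$, the class $p_{C_a,r}$ is the $r$th Chern class of $E/\bigoplus_{i\in C_a}\mathcal L_i$. This bundle has rank $d-\alpha_a$, so $\mathcal R\subseteq J$. Conversely, modulo $(\mathcal R)$ the series $c(E)/\prod_{i\in C_a}(1+x_iu)$ is a polynomial of degree at most $d-\alpha_a$. For $C\subseteq C_a$, multiplying by $\prod_{i\in C_a\setminus C}(1+x_iu)$ shows that $p_{C,r}\in(\mathcal R)$ whenever $r>d-|C|$. In particular, $\varepsilon_j\in(\mathcal R)$ for every $j$. This proves the first formula.

For the second, put $\Lambda=A[\mathbf x]^{\mathfrak S_\alpha}$. Map $\Lambda$ to $H_T^*(Y_\alpha(E))$ by sending the elementary symmetric polynomials of the block $C_a$ to the Chern classes of $V_a$. The space $X_\alpha(E)$ is an affine bundle over the fibre product, over $Y_\alpha(E)$, of the complete flag bundles of the $V_a$. So (F1) and (F2) give
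$$H_T^*(X_\alpha(E))=H_T^*(Y_\alpha(E))\otimes_\Lambda A[\mathbf x].$$
The $\Lambda$-module $A[\mathbf x]$ is free, with a basis containing $1$. Hence $H_T^*(Y_\alpha(E))$ injects into $H_T^*(X_\alpha(E))$, so $\mathcal R$ maps to zero in $H_T^*(Y_\alpha(E))$. By the first formula, the resulting map $\Lambda/(\mathcal R)\to H_T^*(Y_\alpha(E))$ becomes an isomorphism after tensoring with $A[\mathbf x]$. Since $A[\mathbf x]$ is free of positive rank, the map is itself an isomorphism. ∎
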